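\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{itheorem}{Theorem}
\newtheorem*{icorollary}{Corollary}

\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{chunk}[subsection]{}
\newtheorem*{setup}{Setup}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\lto}{\longrightarrow}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\md}[1]{\mathscr{#1}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{Total Acyclicity and the Residue Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

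\begin{abstract}
We give an elementary proof of the theorem of Murfet and Salarian which characterises Gorenstein schemes, among semi-separated noetherian schemes, by the total acyclicity of all acyclic complexes of flat sheaves. At each point we build one acyclic complex from a free resolution of the residue field, and show that its total acyclicity forces the Bass numbers of the local ring to add up to one. The proof uses no completions, dualising complexes or triangulated categories.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An unbounded acyclic complex of flat modules need not stay acyclic when it is tensored with a module. It does if the module has finite flat dimension, and over a Gorenstein local ring this applies to all injective modules. It is much less evident that a ring which is not Gorenstein must carry an acyclic complex of flat modules whose exactness is destroyed by some injective module. The aim of this note is to write such a complex down.

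\begin{setup}
Rings are commutative and noetherian, $X$ is a semi-separated noetherian scheme, and sheaves are quasi-coherent. We assume neither that $X$ has finite Krull dimension nor that it has a dualising complex.
\end{setup}

In the terminology of Murfet and Salarian \cite{MS}, an acyclic complex $F$ of flat sheaves is \emph{N-totally acyclic} when $F \otimes \md{I}$ is acyclic for all injective sheaves $\md{I}$. We reprove the following result, which is \cite[Theorem 4.27]{MS} and is the theorem stated in the abstract of that paper.

\begin{itheorem}[Murfet--Salarian]
The following are equivalent:
\begin{itemize}
\item[(i)] $X$ is Gorenstein.
\item[(ii)] All acyclic complexes of flat sheaves on $X$ are N-totally acyclic.
\end{itemize}
\end{itheorem}
\emph{Proof.} See Theorem \ref{theorem:main}.
\vspace{0.3cm}

The difficulty lies in $(ii) \Rightarrow (i)$. Iyengar and Krause \cite[Corollary 5.5]{IK} proved the analogue for projective modules over a ring with a dualising complex. Their argument rests on an equivalence between the homotopy categories of projective and injective modules, and on the description of the compact objects in these categories. Murfet and Salarian reduce to that result by completing a local ring of $X$, and they pass from flat to projective modules by means of cotorsion flat modules and a theorem of Neeman \cite{Neeman}. The later account of Christensen and Kato \cite{CK} takes the same route. A more direct argument for flat modules is due to Christensen and Veliche \cite{CV}, but their test complex is built out of a dualising complex, so that in general one must still complete.

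Our proof works over the given local ring $(A,\mf{m},k)$. Let $P$ be a resolution of $k$ by finite free modules and put $P^* = \Hom_A(P,A)$. A one-line formula defines a quasi-isomorphism
\[
\theta: \bigoplus_{b \in B} \Sigma^{-n_b} P \lto P^*,
\]
where $B$ indexes a homogeneous basis of the $k$-vector space $\Ext^*_A(k,A)$. Tensor with the injective envelope $E$ of $k$. The total cohomology on the right becomes $k$, while on the left it is a direct sum of $|B|$ copies of one module. So the cone of $\theta$ can only be N-totally acyclic if $|B| = 1$, and then $A$ is Gorenstein. The only inputs to this argument are the comparison theorem for projective resolutions and the description of Gorenstein local rings in terms of $\Ext^*_A(k,A)$.

The same cone also tests total acyclicity in the sense used for projective modules. This gives a complex of the kind asked for in the survey \cite[after Theorem 9.14]{Survey}. It is not needed for the theorem.

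\begin{icorollary}
Over any noetherian ring $A$, the direct sum of these cones over all maximal ideals is an acyclic complex of free modules, and it is totally acyclic precisely when $A$ is Gorenstein.
\end{icorollary}
\emph{Proof.} See Corollary \ref{corollary:test}.
\vspace{0.3cm}

Several of the ideas have precedents. Testing Gorensteinness on the cone of a single quasi-isomorphism, and finishing with a dimension count over $k$, is the strategy of \cite{CV}, which is the closest earlier argument known to us. Duals of resolutions are J\o rgensen's compact objects \cite{Jorgensen} and are central to \cite{IK}. Over a Gorenstein ring our cone is, up to a shift, the familiar complete resolution of $k$; see \cite{Buchweitz}. Products on resolutions go back to \cite[Chapter XI]{CE}. The count is of the type found in Foxby's formulae for Bass and Betti numbers \cite{Foxby}, and in the standard proof that a local ring with derived reflexive residue field is Gorenstein. The simplification comes from resolving $k$ in place of a dualising complex, and from using the product on $P$ to resolve $P^*$ by hand.

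For arbitrary noetherian rings, Holm and J\o rgensen \cite{HJ} quote the flat, projective and injective versions of the theorem from the monograph \cite[Theorem 19.5.25]{CFH}. We have not been able to consult the proof given there, so the comparison above does not extend to it.

\section{Notation and background}\label{section:notation}

\begin{chunk}\label{chunk:complexes}\textbf{Complexes.}
Complexes are indexed cohomologically, $\Sigma$ is the suspension, and $H(C) = \bigoplus_n H^n(C)$. Over a ring $A$ we abbreviate $\otimes_A$ to $\otimes$ and $\Hom_A(C,A)$ to $C^*$. If $C$ consists of finite free modules and $M$ is a module, there are natural isomorphisms $C \cong C^{**}$ and $C^* \otimes M \cong \Hom_A(C,M)$.

We use the \emph{comparison theorem} in the following form \cite[2.2.6, 2.2.7]{Weibel}: if $P \lto M$ is a resolution and $L$ is a complex of projective modules vanishing in positive degrees, then every cochain map $L \lto M$ lifts to a cochain map $L \lto P$, and any two lifts are homotopic.
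\end{chunk}

\begin{chunk}\label{chunk:gorenstein}\textbf{Gorenstein rings.}
A local ring $(A,\mf{m},k)$ is \emph{Gorenstein} if it has finite injective dimension over itself. This holds if and only if $\Ext^n_A(k,A) = 0$ for $n \gg 0$, and the injective dimension is then $\dim A$; see \cite[Theorem 18.1]{Matsumura}. A ring or scheme is Gorenstein if all its local rings are.
\end{chunk}

\begin{chunk}\label{chunk:schemes}\textbf{Schemes.}
Semi-separatedness means that $X$ has an affine open cover $\{U_\alpha\}$ with every $U_\alpha \cap U_\beta$ affine. Injectivity of sheaves refers to the category of quasi-coherent sheaves. Since $X$ is noetherian, the stalk $\md{I}_x$ of an injective sheaf is an injective $\OO_{X,x}$-module \cite[II \S 7]{RD}.
\end{chunk}

\section{A test complex}\label{section:test}

In this section $\mf{m}$ is a maximal ideal in a ring $A$, and $E$ is the injective envelope of $k = A/\mf{m}$. Only the local case is needed for the main theorem.

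\begin{construction}\label{construction:test}
Let $\varepsilon: P \lto k$ be a resolution by finite free $A$-modules, with $P^0 = A$ and $\varepsilon(1) = 1$. By the comparison theorem, $\varepsilon \otimes \varepsilon: P \otimes P \lto k \otimes k = k$ lifts to a cochain map
\[
\mu: P \otimes P \lto P.
\]
The module $H(P^*) = \bigoplus_n \Ext^n_A(k,A)$ is a $k$-vector space. Choose cocycles $z_b \in (P^*)^{n_b}$, indexed by a set $B$, whose classes form a basis. Let $V$ be the graded free $A$-module on generators $e_b$ of degree $n_b$, with zero differential, and let $z: V \lto P^*$ be the cochain map $e_b \mapsto z_b$. The composite
\[
V \otimes P \otimes P \xrightarrow{\ z \otimes \mu\ } P^* \otimes P \xrightarrow{\ \mathrm{evaluation}\ } A
\]
is adjoint to a cochain map
\[
\theta: V \otimes P \lto P^*, \qquad \theta(e_b \otimes p)(q) = z_b\big(\mu(p \otimes q)\big).
\]
We define $T = T(\mf{m})$ to be the mapping cone of $\theta$. It is a complex of free $A$-modules.
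\end{construction}

\begin{lemma}\label{lemma:acyclic}
The complex $T$ is acyclic.
\end{lemma}
\begin{proof}
Since $V \otimes P = \bigoplus_b \Sigma^{-n_b} P$, its cohomology is a $k$-vector space with basis the classes $[e_b \otimes 1]$. The cochain map $\lambda = \mu(1 \otimes -): P \lto P$ satisfies $\varepsilon \lambda = \varepsilon$, so it is homotopic to the identity. Therefore
\[
[\theta(e_b \otimes 1)] = [z_b \circ \lambda] = [z_b].
\]
Thus $H(\theta)$ carries a basis bijectively to a basis, and $\theta$ is a quasi-isomorphism.
\end{proof}

\begin{proposition}\label{prop:count}
If $T \otimes E$ is acyclic, then $B$ has exactly one element and $A_{\mf{m}}$ is Gorenstein.
\end{proposition}
\begin{proof}
The hypothesis says that $\theta \otimes E$ is a quasi-isomorphism. Forgetting the grading, we obtain isomorphisms of $A$-modules
\[
\bigoplus_{b \in B} H(P \otimes E) \cong H(P^* \otimes E) \cong H\big(\Hom_A(P,E)\big) \cong \Hom_A(k,E) \cong k.
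\]
The summands on the left are all the same and $k$ is simple, so $|B| = 1$. Hence $\Ext^n_A(k,A)$, and with it the localisation $\Ext^n_{A_{\mf{m}}}(k,A_{\mf{m}})$, vanishes for all but one $n$. By Section \ref{chunk:gorenstein} the ring $A_{\mf{m}}$ is Gorenstein.
\end{proof}

\section{Gorenstein schemes}\label{section:schemes}

It remains to supply the easy implication and the passage from a local ring to $X$. Both are standard, and they enter here just as they do in \cite{MS}. We include the proofs.

\begin{lemma}\label{lemma:easy}
Let $A$ be a Gorenstein local ring, $F$ an acyclic complex of flat $A$-modules and $I$ an injective $A$-module. Then $F \otimes I$ is acyclic.
\end{lemma}
\begin{proof}
Let $d$ be the injective dimension of $A$. If $M$ is a finitely generated module and $L$ is a resolution of $M$ by finite free modules, then $L \otimes I \cong \Hom_A(L^*,I)$, whence
\[
\Tor^A_{d+1}(M,I) \cong \Hom_A\big(\Ext_A^{d+1}(M,A),I\big) = 0.
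\]
As Tor commutes with direct limits, $\Tor^A_{d+1}(M,I) = 0$ for every module $M$. Given $n \in \mathbb{Z}$, the truncation $\cdots \lto F^{n+d} \lto F^{n+d+1} \lto 0$ is a flat resolution of some module $M$, so $H^n(F \otimes I) \cong \Tor^A_{d+1}(M,I) = 0$.
\end{proof}

\begin{lemma}\label{lemma:direct_image}
Let $x \in X$, put $A = \OO_{X,x}$ and let $j: \Spec(A) \lto X$ be the canonical morphism. The functor $j_*$ from $A$-modules to sheaves on $X$ is exact and preserves flatness and injectivity. Moreover $(j_* M)_x \cong M$, naturally in $M$.
\end{lemma}
\begin{proof}
Take a cover $\{U_\alpha\}$ as in Section \ref{chunk:schemes}, and a member $U$ containing $x$. Then $j$ factors through a morphism of affine schemes $\Spec(A) \lto U$, so each $j^{-1}(U_\alpha) = j^{-1}(U \cap U_\alpha)$ is affine. Thus $j$ is an affine morphism. It is also flat, as it induces isomorphisms on local rings.

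Over $U_\alpha$ the functor $j_*$ is therefore restriction to an affine open subset of $\Spec(A)$, followed by restriction of scalars along a flat ring map. Both operations are exact and preserve flatness. The left adjoint $j^*$ is exact, so $j_*$ preserves injectivity. Finally, every open neighbourhood of $x$ has preimage $\Spec(A)$, which gives the formula for the stalk.
\end{proof}

\begin{theorem}\label{theorem:main}
The following are equivalent:
\begin{itemize}
\item[(i)] $X$ is Gorenstein.
\item[(ii)] All acyclic complexes of flat sheaves on $X$ are N-totally acyclic.
\end{itemize}
\end{theorem}
\begin{proof}
$(i) \Rightarrow (ii)$ Let $F$ be an acyclic complex of flat sheaves and $\md{I}$ an injective sheaf. Each stalk $(F \otimes \md{I})_x \cong F_x \otimes \md{I}_x$ is acyclic by Section \ref{chunk:schemes} and Lemma \ref{lemma:easy}, so $F \otimes \md{I}$ is acyclic.

$(ii) \Rightarrow (i)$ Given $x \in X$, form $T$ and $E$ over the local ring $\OO_{X,x}$. By Lemmas \ref{lemma:acyclic} and \ref{lemma:direct_image}, $j_* T$ is an acyclic complex of flat sheaves and $j_* E$ is an injective sheaf. Hence $j_* T \otimes j_* E$ is acyclic, and so is its stalk $T \otimes E$ at $x$. By Proposition \ref{prop:count} the ring $\OO_{X,x}$ is Gorenstein.
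\end{proof}

\section{Complexes of projective modules}\label{section:projective}

An acyclic complex $F$ of projective modules over a ring $A$ is \emph{totally acyclic} when $\Hom_A(F,Q)$ is acyclic for all projective modules $Q$. In \cite{MS} this notion is compared with N-total acyclicity using Neeman's work and the finiteness of the projective dimension of flat modules in finite Krull dimension. For our test complex the comparison can be made directly.

\begin{proposition}\label{prop:projective}
In the situation of Construction \ref{construction:test} the following are equivalent:
\begin{itemize}
\item[(i)] $A_{\mf{m}}$ is Gorenstein.
\item[(ii)] $T$ is N-totally acyclic.
\item[(iii)] $T$ is totally acyclic.
\item[(iv)] $T^*$ is acyclic.
\end{itemize}
\end{proposition}
\begin{proof}
$(i) \Rightarrow (ii)$ Let $I$ be injective. Then $(T \otimes I)_{\mf{m}}$ is acyclic by Lemma \ref{lemma:easy}. At a maximal ideal $\mf{n} \neq \mf{m}$ the complex $P_{\mf{n}}$ is a free resolution of zero, and so is contractible. The source and target of $\theta_{\mf{n}}$ are then contractible, so $(T \otimes I)_{\mf{n}}$ is acyclic as well.

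$(ii) \Rightarrow (iii)$ By Proposition \ref{prop:count} we have $|B| = 1$, so $T$ consists of finite free modules. Taking an injective cogenerator $I$ in the isomorphism $\Hom_A(T^*,I) \cong T \otimes I$ shows that $T^*$ is acyclic. Hence $\Hom_A(T,Q) \cong T^* \otimes Q$ is acyclic for projective $Q$.

$(iii) \Rightarrow (iv)$ Take $Q = A$.

$(iv) \Rightarrow (i)$ The map $\theta^*$ is a quasi-isomorphism, and in degree zero it gives
\[
k \cong H^0(P^{**}) \cong H^0\big((V \otimes P)^*\big) \cong \prod_{b \in B} \Ext^{n_b}_A(k,A).
\]
The factor indexed by $b$ contains the nonzero class $[z_b]$. So $|B| = 1$, and $A_{\mf{m}}$ is Gorenstein as in Proposition \ref{prop:count}.
\end{proof}

\begin{corollary}\label{corollary:test}
The complex $\bigoplus_{\mf{m}} T(\mf{m})$, where $\mf{m}$ runs over the maximal ideals of $A$, is an acyclic complex of free modules. It is totally acyclic precisely when $A$ is Gorenstein.
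\end{corollary}
\begin{proof}
The functor $\Hom_A(-,Q)$ turns the sum into a product, and a product of complexes of modules is acyclic exactly when all the factors are. Now apply Lemma \ref{lemma:acyclic} and Proposition \ref{prop:projective}, noting that Gorensteinness can be checked at maximal ideals.
\end{proof}

In particular we recover \cite[Corollary 4.28]{MS}.

\begin{corollary}
If all acyclic complexes of projective $A$-modules are totally acyclic, then $A$ is Gorenstein. The converse holds when $A$ has finite Krull dimension.
\end{corollary}
\begin{proof}
The first claim follows from Corollary \ref{corollary:test}. Suppose that $A$ is Gorenstein of finite dimension $d$. Then $A$ has injective dimension at most $d$, and so does every projective module $Q$, because direct sums of injective $A$-modules are injective. Let $F$ be an acyclic complex of projective modules. Truncating as in Lemma \ref{lemma:easy} identifies each cohomology module of $\Hom_A(F,Q)$ with $\Ext_A^{d+1}(M,Q) = 0$ for a suitable module $M$.
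\end{proof}

\end{document}
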